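# Weak type (1,1) for functions of the Laplacian under a lower Ricci bound: optimal smoothness and strong singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete $n$-manifold with Ricci curvature bounded below and volume growth at most $r^\alpha e^{2\beta r}$. We prove a weak type $(1,1)$ multiplier theorem of Cheeger–Gromov–Taylor type under a Hörmander condition of order $s$, where $s>n/2$ and $s\ge\alpha/2$. Neither threshold can be lowered. The multiplier may blow up like a simple pole at $\pm i\beta$, which is also optimal. No heat kernel decay is assumed, and with $L^\infty$-Sobolev conditions no bound on the injectivity radius is needed.

## 1. Introduction

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$ with $\mathrm{Ric}\ge-\kappa^2$. Write $\mu$ for its measure, and set $V(x,r)=\mu(B(x,r))$, $L=-\Delta$, $b=\inf\operatorname{spec}L$ and $D=\sqrt{L-b}$. Fix $\alpha\ge0$ and $\beta>0$ such that
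$$V(x,r)\le C\,r^\alpha e^{2\beta r}\,V(x,1)\qquad(x\in M,\ r\ge1).\tag{1.1}$$
If $\operatorname{inj}M>0$, then $V(x,1)\asymp1$ and (1.1) is the usual growth condition.

Let $S_\beta=\{|\operatorname{Im}\zeta|<\beta\}$. Let $H^\infty(S_\beta;J)$ be the Banach space of even holomorphic functions on $S_\beta$ satisfying $|m^{(j)}(\zeta)|\le C(1+|\zeta|)^{-j}$ for $0\le j\le J$.

### Previous results

Cheeger, Gromov and Taylor [CGT, T1] proved that $m(D)$ is of weak type $(1,1)$ if $M$ has $C^\infty$ bounded geometry and $m\in H^\infty(S_\beta;J)$ with $J$ large. Mauceri, Meda and Vallarino [MMV1, Theorem 3.4] assume only a lower Ricci bound, $\operatorname{inj}M>0$, and
$$\|e^{-tL}\|_{1\to\infty}\le Ce^{-bt}t^{-\rho}\quad(t\ge1)\qquad\text{for some }\rho>1/2.$$
Their condition on $J$ is
$$J>\max\bigl(N_0+1,\ N_0+1+\alpha/2-\rho\bigr),\qquad N_0=\lfloor n/2\rfloor+2.\tag{1.2}$$
Taylor [T2] then removed the heat decay hypothesis. In all these results $m$ is bounded, and the part of $m(D)$ away from the diagonal is bounded on $L^1$.

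More is known on symmetric spaces of noncompact type, by spherical analysis. Anker [A1] obtained the order $n/2$. The papers [A2, AJ, MV] give weak type bounds for *strongly singular* multipliers, which may be unbounded at $\pm i\beta$. On manifolds with bounded geometry and a spectral gap, [MMV2] proves Hardy space estimates for such multipliers and says that weak type estimates "seem out of reach". The weak type bound for the Riesz transform on every complete manifold was proved recently in [CJLL], but it does not cover these multipliers.

### New results

Fix an even $\varphi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\varphi=\varphi_0-\varphi_0(2\,\cdot)$. Let $\|G\|_{W^s_q}=\|(1-\partial^2)^{s/2}G\|_{L^q(\mathbb R)}$. For $m$ even and holomorphic on $S_\beta$, set
$$h(\zeta)=\frac{\zeta^2+\beta^2}{\zeta^2+4\beta^2}\,m(\zeta),\qquad \|m\|_{q,s}=\sup_{S_\beta}|h|+\sup_{R>0}\|\varphi\,h(R\,\cdot+i\beta)\|_{W^s_q}.$$
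Here $h(\cdot+i\beta)$ is the boundary value of $h$.

**Theorem 1.** *Let $s>n/2$ and $s\ge\alpha/2$. Suppose that either $q=\infty$, or $q=2$ and $\operatorname{inj}M>0$. Then*
$$\|m(D)f\|_{L^{1,\infty}}\le C\,\|m\|_{q,s}\,\|f\|_{L^1}.$$

Boundedness on $L^p$, $1<p<\infty$, follows by interpolation and duality.

In particular, whatever the injectivity radius, $m(D)$ is of weak type $(1,1)$ if $J>\max(n,\alpha)/2$ and
$$|m^{(j)}(\zeta)|\le C\max\bigl(|\zeta^2+\beta^2|^{-1-j},(1+|\zeta|)^{-j}\bigr)\qquad(\zeta\in S_\beta,\ 0\le j\le J).$$
This class contains $H^\infty(S_\beta;J)$ and the strongly singular multipliers of [MMV2] with singularity of order at most $1$.

The order $1$ is optimal. On real hyperbolic space, $(D^2+\beta^2)^{-\tau}=L^{-\tau}$ has kernel $\asymp r^{\tau-1}e^{-2\beta r}$ for $r\ge1$ [AJ], so it is not of weak type $(1,1)$ when $\tau>1$. The two smoothness thresholds are optimal as well.

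**Theorem 2.**

(a) *For every $M$ and every $0<s<n/2$, there is an $m$ with $\|m\|_{2,s}+\|m\|_{\infty,s}<\infty$ such that $m(D)$ is not of weak type $(1,1)$.*

(b) *For all $n\ge2$ and $\alpha,\beta>0$, there is an $n$-manifold of $C^\infty$ bounded geometry, satisfying (1.1) and $b=\beta^2$, on which the same holds for every $0<s<\alpha/2$. If $s$ is an integer, one can take $m\in H^\infty(S_\beta;s)$.*

We do not decide the endpoint $s=n/2$.

Theorem 1 contains [MMV1, Theorem 3.4] whenever $J\ge\alpha/2$, which (1.2) implies if $\rho\le N_0+1$. For larger $\rho$, (1.2) can allow $J<\alpha/2$. In §6.3 we show that the statement in the arXiv version of [MMV1] is then false in general.

### Method

The part of $m(D)$ away from the diagonal need not be bounded on $L^1$. We split $f$ according to the size of its averages at unit scale, and cut the wave representation of $m(D)$ at a time adapted to each size. Short times affect only an exceptional set. Long times are handled by an $L^2$ estimate, after subtracting a Taylor polynomial whose contribution is dominated by a Green operator.

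Combining an exceptional set with an $L^2$ estimate goes back to Fefferman [F]; compare Naor and Tao [NT] on trees. The use of finite propagation comes from [CGT], and the use of Plancherel estimates follows [DOS].

## 2. Spectral measures

We write $\langle t\rangle=(1+t^2)^{1/2}$ and $\hat c(\lambda)=\int c(t)e^{-it\lambda}dt$, and denote the inverse transform of $F$ by $\check F$. We use the following standard facts.

* (Bishop–Gromov.) The measure $\mu$ is locally doubling, and for $r\le T\le1$ we have $V(y,T)\lesssim T^n$ and $V(y,T)\lesssim(T/r)^nV(y,r)$.
* For $t\le1$ the heat kernel satisfies $p_t(x,y)\lesssim V(y,\sqrt t)^{-1}e^{-d(x,y)^2/5t}$ [LY].
* $\|\nabla e^{-tL}g\|_\infty\lesssim(1+t^{-1/2})\|g\|_\infty$ for all $t>0$ [BGL, §4.7].
* $b\le\beta^2$ [Br].
* If $F$ is even, bounded and continuous, and $\operatorname{supp}\check F\subset[-r,r]$, then $F(D)$ enlarges supports by at most $r$ [CGT, T1]. We say that it has *propagation* $r$.

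Let $\nu_f$ be the spectral measure of $D$ associated with $f\in L^2$. For $y\in M$, let $\nu_y$ be the measure on $[0,\infty)$ such that, for bounded rapidly decreasing $F$, the kernel $\mathcal K_F$ of $F(D)$ satisfies
$$\mathcal K_F(y,y)=\int F\,d\nu_y,\qquad \|\mathcal K_F(\cdot,y)\|_2^2=\int|F|^2d\nu_y.$$
The heat kernel bound gives
$$\nu_y([0,\lambda])\lesssim V(y,1/\lambda)^{-1}\qquad(\lambda\ge1).\tag{2.1}$$

The case $q=2$ requires Hörmander's sharp spectral cluster bound [H] under our weak geometric hypotheses. For eigenfunctions under sectional curvature bounds, see [Do]. The $L^2$ bound for the Riccati matrix below is an idea from [AC, DW].

**Proposition 3.** *If $\operatorname{inj}M>0$, then $\nu_y([\lambda,\lambda+1])\lesssim(1+\lambda)^{n-1}$, uniformly in $y$ and $\lambda\ge0$.*

*Proof.* Let $\iota=\min(1,\operatorname{inj}M)/5$ and $r=d(y,\cdot)$. We first show that
$$\Delta r=\frac{n-1}{r}+O(1)\qquad(0<r\le\iota).\tag{2.2}$$

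Take a unit speed geodesic through $y$ at time $0$, with a parallel normal frame. Let $\mathsf U$ be the Jacobi matrix with $\mathsf U(-2\iota)=0$ and $\mathsf U(0)=I$. It is invertible on $(-2\iota,2\iota)$. The matrix $\mathsf S=\mathsf U'\mathsf U^{-1}$ is symmetric, and $\sigma=\operatorname{tr}\mathsf S$ satisfies
$$\sigma'+|\mathsf S|^2\le\kappa^2,\qquad|\mathsf S|^2\ge\sigma^2/(n-1).$$
Since $\sigma$ is finite on $(-2\iota,2\iota)$, scalar Riccati comparison in both time directions gives $|\sigma|\lesssim1$ on $[-\iota,\iota]$. Integration then gives $\int_0^\iota|\mathsf S|^2\lesssim1$. By Gronwall's lemma, $\mathsf U(t)^{\pm1}=I+O(\sqrt t)$ on $[0,\iota]$.

Put $\mathsf W=(\mathsf U^{\mathsf T}\mathsf U)^{-1}=I+\mathsf X$. Then $\mathsf W\asymp I$, $\mathsf X=O(\sqrt t)$, and $\det\mathsf W=\exp(-2\int_0^t\sigma)=1+O(t)$. Expanding the determinant shows that $\operatorname{tr}\mathsf X=O(t)$.

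By reduction of order, the Jacobi matrix with initial data $(0,I)$ at time $0$ is $\mathsf J(r)=\mathsf U(r)\int_0^r\mathsf W$. Let $\bar{\mathsf X}$ be the mean of $\mathsf X$ over $[0,r]$. Then
$$\Delta r=(\log\det\mathsf J)'=\sigma+\frac{\operatorname{tr}\bigl[(I+\mathsf X)(I+\bar{\mathsf X})^{-1}\bigr]}r=\sigma+\frac{n-1+\operatorname{tr}\mathsf X-\operatorname{tr}\bar{\mathsf X}+O(r)}r.$$
This proves (2.2). Moreover, the polar volume density $\det\mathsf J$ is comparable to $r^{n-1}$.

By (2.1) we may now assume $\lambda\ge1/\iota$. Let $u$ be a unit vector in the range of $1_{[\lambda,\lambda+1]}(D)$, and put $u_1=\lambda^{-1}(L-\lambda^2)u$. Then $\|u_1\|_2\lesssim1$, and (2.1) gives $\|u\|_\infty+\|u_1\|_\infty\lesssim\lambda^{n/2}$.

Let $\Phi(r)=\frac i4\bigl(\frac\lambda{2\pi r}\bigr)^{n/2-1}H^{(1)}_{n/2-1}(\lambda r)$ be the Euclidean fundamental solution of $-\Delta-\lambda^2$. The function $\Psi=\lambda|\Phi|+|\Phi'|$ is $O(r^{1-n})$ for $\lambda r\le1$, and $O((\lambda/r)^{(n-1)/2})$ for $\lambda r\ge1$.

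Take a radial cutoff $\eta$, equal to $1$ near $y$ and supported in $r<\iota$. By (2.2), $|(L-\lambda^2)(\eta\Phi)|\lesssim\Psi$ away from $y$. Green's formula gives
$$|u(y)|\lesssim\int_{r<\iota}\Psi\,(|u|+|u_1|)\,d\mu\lesssim\lambda^{n/2-1}+\lambda^{(n-1)/2}.$$
Here we used the sup norms on $r\le1/\lambda$ and Cauchy–Schwarz elsewhere. Finally, $\nu_y([\lambda,\lambda+1])=\sup_u|u(y)|^2$. ∎

From now until the end of §5, $q$ and $s$ are as in Theorem 1. For integers $k\ge1$, let $I_k=[k-1,k]$ if $q=2$, and $I_k=[0,k]$ if $q=\infty$. Call a positive measure $\nu$ on $[0,\infty)$ **$T$-regular** if
$$\nu(T^{-1}I_k)\le k^{n-2/q}\qquad(k\ge1).$$
In both cases this implies $\nu([0,k/T])\le k^n$.

Using a maximal $1$-separated set, partition $M$ into Borel *cells* $Q$ with $B(z_Q,1/2)\subset Q\subset B(z_Q,1)$. Put
$$f_Q=\frac1{\mu(Q)}\int_Q|f|\,d\mu,\qquad\|f\|_*^2=\sum_Qf_Q^2\,\mu(Q).$$

**Lemma 4.** *There is a constant $c>0$ such that:*

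(i) *$c\,V(y,T)\,\nu_y$ is $T$-regular for all $y\in M$ and $0<T\le1$;*

(ii) *$c\,\|f\|_*^{-2}\,\nu_f$ is $1$-regular for all nonzero compactly supported $f\in L^2$.*

*Proof.* Part (i) follows from Bishop–Gromov, together with (2.1) if $q=\infty$ and Proposition 3 if $q=2$.

For (ii), choose an even Schwartz function $\psi\ge1_{[-1,1]}$ with $\operatorname{supp}\check\psi\subset[-1,1]$. Then $F=\psi*1_{I_k\cup-I_k}$ dominates $1_{I_k}$, and $F(D)$ has propagation $1$. By (i) and local doubling, for $d(x,y)\le1$,
$$|\mathcal K_F(x,y)|\le\Bigl(\int F\,d\nu_x\int F\,d\nu_y\Bigr)^{1/2}\lesssim \frac{k^{n-2/q}}{V(y,1)}.$$
Each cell lies within distance $1$ of boundedly many cells, all of comparable measure. Hence $\nu_f(I_k)\le\langle F(D)f,f\rangle\lesssim k^{n-2/q}\|f\|_*^2$. ∎

## 3. Two Fourier lemmas

The convolution kernel of $(1-\partial^2)^{s/2}$ is smooth and rapidly decreasing away from $0$. Therefore, if $\operatorname{supp}G\subset[-2,2]$ and $\|G\|_{W^s_q}\le1$, then for every $N$
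$$\|\langle\cdot\rangle^N(1-\partial^2)^{s/2}G\|_q\lesssim_N1,\qquad\text{and so}\qquad\|\langle\cdot\rangle^s\check G\|_\infty+\|\langle\cdot\rangle^s\check G\|_2\lesssim1.\tag{3.1}$$
In particular, $\|m\|_{2,s}\lesssim\|m\|_{\infty,s}$. Recall also that multiplication by a $C_c^\infty$ function is bounded on $W^s_q$.

Normalize $\|m\|_{q,s}=1$. Define the distribution
$$a(t)=e^{\beta t}\check m(t),$$
and let $K$ be the least integer greater than $(\alpha+1)/2$.

**Lemma 5.** *We have $a=\sum_{k\ge0}a_k$, with the following properties.*

(i) *For $k\ge1$, $\hat a_k=G_k(2^{-k}\cdot)$, where $G_k$ is supported in $1/2\le|\xi|\le2$ and $\|G_k\|_{W^s_q}\lesssim1$.*

(ii) *The function $a_0$ and all its derivatives are bounded, and*
$$|a_0^{(p)}(t)|\lesssim\langle t\rangle^{-2p/3}\quad(0\le p<K),\qquad\int|t|^\alpha|a_0^{(p)}(t)|^2dt\lesssim_p1\quad(p\ge K).$$

*Proof.* The function
$$P(\zeta)=(\beta+i\zeta)m(\zeta)=\frac{\zeta^2+4\beta^2}{\beta-i\zeta}\,h(\zeta)$$
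is $O(1+|\zeta|)$ for $0\le\operatorname{Im}\zeta<\beta$. Let $P_*=P(\cdot+i\beta)$. Shifting the contour against test functions gives $a'=e^{\beta t}\check P=\check P_*$. Thus $a$ is tempered, and $\hat a(\xi)=m(\xi+i\beta)$ for $\xi\ne0$. Define $\hat a_0=\varphi_0\hat a$ and $\hat a_k=\varphi(2^{-k}\cdot)\hat a$ for $k\ge1$. Then (i) holds.

For $\delta=1,\frac12,\frac14,\dots$ and $p\ge0$, let $c_{\delta,p}$ be the inverse transform of $(i\xi)^{p-1}\varphi(\xi/\delta)P_*(\xi)$. By scaling, (3.1), and $\alpha/2\le s$,
$$|c_{\delta,p}(t)|\lesssim\delta^p\langle\delta t\rangle^{-s},\qquad\||t|^{\alpha/2}c_{\delta,p}\|_2\lesssim\delta^{p-(\alpha+1)/2}.$$
For $p\ge1$ we have $a_0^{(p)}=\sum_\delta c_{\delta,p}$. This gives the boundedness of the derivatives and the weighted $L^2$ estimate.

If $1\le p<K$, then $p\le s+1/2<3s/2$, because $s>1$. Hence, for $|t|\ge1$,
$$|a_0^{(p)}(t)|\lesssim\sum_\delta\delta^p(\delta|t|)^{-2p/3}\lesssim|t|^{-2p/3}.$$

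It remains to bound $a_0$ itself. Since $c_{\delta,0}'=c_{\delta,1}$, for $t>0$ we have
$$|a_0(t)-a_0(-t)|\le\sum_\delta|c_{\delta,0}(t)-c_{\delta,0}(-t)|\lesssim\sum_\delta\min\bigl(\delta t,(\delta t)^{-s}\bigr)\lesssim1.$$
Now fix $\psi\in C_c^\infty$ with integral $1$, and let $t\le0$. The pairing of $a$ with $\psi(\cdot-t)$ is $O(1)$, since $m$ is bounded on $\mathbb R$. The same holds for $a-a_0$, whose Fourier transform is bounded. As $a_0'$ is bounded, it follows that $|a_0(t)|\lesssim1$. ∎

**Lemma 6.** *Let $RT\ge1$ and $\hat c=G(\cdot/R)$, with $G$ as in (3.1). Let $\omega_\ell$, $\ell\ge1$, be smooth functions supported in $[\ell,\ell+3]$ and uniformly bounded in each $C^N$. Put*
$$F_\ell(\lambda)=\int\omega_\ell(t/T)\,c(t)\cos(t\lambda)\,dt.$$
*Then every $T$-regular measure $\nu$ satisfies*
$$\int\sum_\ell\ell^{2s}|F_\ell(\lambda)|^2\,\langle\lambda/R\rangle^4\,d\nu(\lambda)\lesssim(RT)^{n-2s}.$$

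*Proof.* Rescale so that $T=1$. Let $U=(1-\partial^2)^{s/2}G$ and $\hat u=U(\cdot/R)$, so that $c=\langle Rt\rangle^{-s}u$. The functions $\tilde\omega_\ell=(R\ell)^s\langle Rt\rangle^{-s}\omega_\ell$ are also uniformly bounded in each $C^N$, and
$$(R\ell)^s\int\omega_\ell\,c\,e^{\pm it\lambda}dt=\int(1-\partial^2)^N\tilde\omega_\ell\cdot(1-\partial^2)^{-N}(e^{\pm it\lambda}u)\,dt.$$
Cauchy–Schwarz, the bounded overlap of the supports, and Plancherel give
$$R^{2s}\sum_\ell\ell^{2s}|F_\ell(\lambda)|^2\lesssim\sum_\pm\int|U(\xi/R)|^2\langle\lambda\pm\xi\rangle^{-4N}d\xi.\tag{3.2}$$
Take $N$ large. If $q=2$, use (3.1) and
$$\int\langle\lambda/R\rangle^4\langle\lambda\pm\xi\rangle^{-4N}d\nu(\lambda)\lesssim R^{n-1}\langle\xi/R\rangle^{n+3}.$$
If $q=\infty$, then (3.1) bounds the right side of (3.2) by $C\langle\lambda/R\rangle^{-n-5}$, and $\int\langle\lambda/R\rangle^{-n-1}d\nu\lesssim R^n$. ∎

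Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Write
$$m=m_0+m_\infty,\qquad\check m_\infty(t)=\chi(|t|)\,\check m(t).$$
Both parts are even, bounded and continuous. We use the notation
$$\mathcal W[c](\lambda)=2\int_0^\infty c(t)e^{-\beta t}\cos(t\lambda)\,dt.$$

## 4. The local part

Let $u\in L^2$ have integral zero and support in $B(z,r)$, where $r\le1/2$ is dyadic. We claim that
$$\|m_0(D)u\|_{L^1(M\setminus B(z,4r))}\lesssim\|u\|_1.\tag{4.1}$$

By finite propagation, outside $B(z,4r)$ we may replace $m_0$ by
$$\sum_{\substack{r\le T\le1/2\\T\text{ dyadic}}}\mathcal W[\theta_Ta],\qquad\theta_T(t)=\chi(t/T)-\chi(t/2T).$$
For $R=2^k>1/T$ put $F_{T,R}=\mathcal W[\theta_Ta_k]$. For $R=2^k=1/T$ put $F_{T,R}=\mathcal W[\theta_T(a_0+\dots+a_k)]$. Then $\mathcal W[\theta_Ta]=\sum_{R\ge1/T}F_{T,R}$, with bounded pointwise convergence.

Let $\varepsilon=s-n/2$. For every $T$-regular $\nu$,
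$$\int|F_{T,R}|^2\langle\lambda/R\rangle^4d\nu\lesssim(RT)^{-2\varepsilon}.$$
When $RT>1$ this follows from Lemma 6. When $RT=1$, the $p$-th derivative of $a_0+\dots+a_k$ is $O(R^{p+1})$. Integration by parts then gives $|F_{T,R}|\lesssim_N\langle T\lambda\rangle^{-N}$, which suffices.

The operator $(1+R^{-2}L)F_{T,R}(D)$ has propagation $4T$. By Cauchy–Schwarz and Lemma 4(i), its norm on $L^1$ is $O((RT)^{-\varepsilon})$.

The gradient bound for the heat semigroup gives $\|\nabla(1+R^{-2}L)^{-1}g\|_\infty\lesssim R\|g\|_\infty$ for $R\ge1$. By duality, the cancellation of $u$, and contractivity,
$$\|(1+R^{-2}L)^{-1}u\|_1\lesssim\min(1,rR)\|u\|_1.$$
Summing first over $T\ge\max(r,1/R)$, we obtain
$$\sum_{T,R}\|F_{T,R}(D)u\|_1\lesssim\sum_R\min\bigl(rR,(rR)^{-\varepsilon}\bigr)\|u\|_1\lesssim\|u\|_1.$$
This proves (4.1).

The weak type bound for $m_0(D)$ now follows by the Calderón–Zygmund argument. Use Christ's dyadic cubes at scales small enough that their diameters are below $1/2$; these exist on locally doubling spaces (see [CMM]). Given $f\in L^1\cap L^2$, select the maximal cubes on which the mean of $|f|$ exceeds $1$.

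Discard the $2$-neighbourhoods of the selected cubes of the top generation. They have total measure $O(\|f\|_1)$, and $m_0(D)$ has propagation $2$. On the other selected cubes the mean of $|f|$ is $O(1)$. Apply (4.1) to the mean-zero parts of $f$ on these cubes, and the $L^2$ bound to the remaining bounded part. This gives $\mu\{|m_0(D)f|>1\}\lesssim\|f\|_1$.

## 5. The global part

**Lemma 7.** *The operator $\mathcal G=(D^2+\beta^2)^{-1}$ is of weak type $(1,1)$.*

*Proof.* This is Stampacchia's classical truncation argument. Let $0\le f\in L^1\cap L^2$, $u=\mathcal Gf\ge0$ and $u_1=\min(u,1)$. Since $\beta^2\ge b$,
$$\|f\|_1\ge\int fu_1=\int\bigl(\nabla u\cdot\nabla u_1+(\beta^2-b)uu_1\bigr)\ge\int\bigl(|\nabla u_1|^2+(\beta^2-b)u_1^2\bigr)\ge\beta^2\int u_1^2.$$
The last expression is at least $\beta^2\mu\{u>1\}$. ∎

Put $v_j=j^\alpha e^{2\beta j}$ for $j\ge1$. The next decomposition is the main step.

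**Proposition 8.** *There are even, bounded, continuous functions $H_j$ and $E_j$, $j\ge1$, such that:*

(i) *$(m_\infty-H_j-E_j)(D)$ has propagation $j+1$;*

(ii) *$|H_j(D)f|\le C\,\mathcal G|f|$, with $C$ independent of $j$;*

(iii) *$\int\bigl(|m_\infty|^2+\sum_jv_j|E_j|^2\bigr)d\nu\lesssim1$ for every $1$-regular $\nu$.*

*Proof.* **Construction.** Let $\pi_j$ be the Taylor polynomial of $a_0$ at $j$ of degree $K-1$. For small $w$,
$$\mathcal W[e^{-w(\cdot-j)}](\lambda)=\frac{2(\beta+w)e^{wj}}{\lambda^2+(\beta+w)^2}=\int_0^\infty2(\beta+w)e^{w(j-2\beta t)-w^2t}\,e^{-t(\lambda^2+\beta^2)}dt.$$
Differentiating at $w=0$ gives
$$\mathcal W[\pi_j](\lambda)=\int_0^\infty\phi_j(t)e^{-t(\lambda^2+\beta^2)}dt,$$
where
$$\phi_j(t)=\sum_{p<K}\frac{a_0^{(p)}(j)}{p!}\,(-\partial_w)^p\Bigl[2(\beta+w)e^{w(j-2\beta t)-w^2t}\Bigr]_{w=0}.$$
By Lemma 5,
$$|\phi_j(t)|\lesssim\sum_{p<K}j^{-2p/3}\bigl(1+|j-2\beta t|+\sqrt t\,\bigr)^p.\tag{5.1}$$
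In particular, $\phi_j$ is uniformly bounded on $\mathcal T_j=\{t>0:|j-2\beta t|\le j^{2/3}\}$. Define
$$H_j(\lambda)=\int_{\mathcal T_j}\phi_j(t)e^{-t(\lambda^2+\beta^2)}dt,\qquad Z_j=\mathcal W[\pi_j]-H_j.$$
Positivity of the heat semigroup gives (ii).

Let $\chi_j(t)=\chi(t-j+1)$, which vanishes for $t\le j$ and equals $1$ for $t\ge j+1$. Define
$$E_j=\sum_{k\ge1}\mathcal W[\chi_ja_k]+\mathcal W[\chi_j(a_0-\pi_j)]+\mathcal W[\chi_je^{\beta\,\cdot}\check Z_j].\tag{5.2}$$
For $t>j+1$ we have $\check E_j=e^{-\beta t}(a-\pi_j)+\check Z_j$ and $\check H_j=e^{-\beta t}\pi_j-\check Z_j$. Their sum is $\check m_\infty$, which proves (i).

We estimate the three parts of (5.2) in the norm
$$\mathcal N\bigl((F_j)_j\bigr)=\sup_{\nu\ 1\text{-regular}}\Bigl(\int\sum_jv_j|F_j|^2d\nu\Bigr)^{1/2}.$$
Dirac masses are $1$-regular, so the estimates also show that the series in (5.2) converges uniformly. We shall use the following consequence of Young's inequality:
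$$\sum_jv_j\Bigl(\sum_{\ell\ge j}e^{-\beta\ell}|c_\ell|\Bigr)^2\lesssim\sum_\ell\ell^\alpha|c_\ell|^2.\tag{5.3}$$

**High frequencies.** We have $\mathcal W[\chi_ja_k]=\sum_{\ell\ge j}e^{-\beta\ell}F_\ell$, where $F_\ell$ is as in Lemma 6 with $T=1$, $c=a_k$ and $\omega_\ell=2(\chi_\ell-\chi_{\ell+1})e^{-\beta(t-\ell)}$. Since $\alpha\le2s$, that lemma and (5.3) give
$$\mathcal N\bigl((\mathcal W[\chi_ja_k])_j\bigr)\lesssim2^{-k(s-n/2)}.\tag{5.4}$$
This is summable in $k$.

**The Taylor remainder.** If $g(j)=0$, then $\int_j^\infty e^{-\beta t}|g|\,dt\le\beta^{-1}\int_j^\infty e^{-\beta t}|g'|\,dt$. Integrate by parts $n$ times, and apply this inequality repeatedly to the derivatives of $a_0-\pi_j$ of order below $K$. We get
$$|\mathcal W[\chi_j(a_0-\pi_j)](\lambda)|\lesssim\langle\lambda\rangle^{-n}\sum_{p=K}^{K+n}\ \sum_{\ell\ge j}e^{-\beta\ell}\|a_0^{(p)}\|_{L^2(\ell,\ell+1)}.$$
Since $\int\langle\lambda\rangle^{-2n}d\nu\lesssim1$, (5.3) and Lemma 5(ii) bound the $\mathcal N$-norm of this part.

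**The discarded heat times.** With $g_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$, we have
$$\check Z_j(u)=\int_{(0,\infty)\setminus\mathcal T_j}\phi_j(t)e^{-\beta^2t}g_t(u)\,dt.$$
For $u\ge j$ we have $|g_t^{(p)}(u)|\lesssim(t^{-1/2}+u/t)^pg_t(u)$ and $g_t(u)\le e^{-j^2/4t}g_t(u-j)$. Hence
$$e^{-\beta^2t}\int_j^\infty|g_t^{(p)}(u)|\,du\lesssim(1+j/t)^p\,e^{-\beta j}e^{-\vartheta},\qquad\vartheta=\frac{(j-2\beta t)^2}{4t}.$$
Outside $\mathcal T_j$ we have $\vartheta\gtrsim j^{1/3}$, and therefore $t+j/t\lesssim j+\vartheta\lesssim\vartheta^3$. By (5.1), for such $t$,
$$|\phi_j(t)|(1+j/t)^pe^{-\vartheta}\lesssim(1+t)^{-2}e^{-cj^{1/3}}.$$
Thus $\|\check Z_j^{(p)}\|_{L^1(j,\infty)}\lesssim_pe^{-\beta j-cj^{1/3}}$. Integrating by parts, the last term of (5.2) is $O(\langle\lambda\rangle^{-n}e^{-\beta j-cj^{1/3}})$. Its $\mathcal N$-norm is therefore bounded.

Finally, $m_\infty=\sum_{k\ge0}\mathcal W[\chi_1a_k]$. The term $k=0$ is $O(\langle\lambda\rangle^{-n})$, and (5.4) controls the others. This completes the proof of (iii). ∎

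### End of the proof of Theorem 1

Let $f\in L^2$ have compact support. By homogeneity and density, it suffices to prove that $\mu\{|m_\infty(D)f|>3\}\lesssim\|f\|_1$.

Let $f_0$ be the restriction of $f$ to the cells with $f_Q\le v_1$. For $j\ge1$, let $f_j$ be its restriction to the cells in $\mathcal Q_j=\{Q:v_j<f_Q\le v_{j+1}\}$. Then
$$\|f_0\|_*^2\lesssim\|f_0\|_1,\qquad\|f_j\|_*^2\lesssim v_j\|f_j\|_1.\tag{5.5}$$
Let $\Omega=\bigcup_{j\ge1}\bigcup_{Q\in\mathcal Q_j}B(z_Q,j+3)$. By (1.1),
$$\mu(\Omega)\lesssim\sum_j\sum_{Q\in\mathcal Q_j}v_j\,\mu(Q)\le\|f\|_1.$$
Outside $\Omega$, parts (i) and (ii) of Proposition 8 give
$$|m_\infty(D)f|\le|m_\infty(D)f_0|+\Bigl|\sum_{j\ge1}E_j(D)f_j\Bigr|+C\,\mathcal G|f|.$$

Lemma 7 handles the last term. By Proposition 8(iii), Lemma 4(ii) and (5.5), we have $\|m_\infty(D)f_0\|_2^2\lesssim\|f\|_1$.

For the middle term put $\Theta=(\sum_jv_j|E_j|^2)^{1/2}$, and write $E_j=v_j^{-1/2}e_j\Theta$ with $\sum_j|e_j|^2\le1$. The map $g\mapsto(\bar e_j(D)g)_j$ is a contraction from $L^2$ to $\ell^2(L^2)$, so its adjoint is a contraction too. Using Proposition 8(iii), Lemma 4(ii) and (5.5) again,
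$$\Bigl\|\sum_jE_j(D)f_j\Bigr\|_2^2\le\sum_jv_j^{-1}\|\Theta(D)f_j\|_2^2\lesssim\sum_jv_j^{-1}\|f_j\|_*^2\lesssim\|f\|_1.$$
Chebyshev's inequality finishes the estimate for $m_\infty(D)$. Together with §4, this proves Theorem 1. ∎

## 6. Sharpness

Write $\|\cdot\|_w$ for the operator quasinorm from $L^1$ to $L^{1,\infty}$. In each of our Banach spaces of multipliers, the sets $\{m:\|m(D)\|_w\le k\}$ are closed. By Baire's theorem, it suffices for Theorem 2 to find multipliers for which the ratio of $\|m(D)\|_w$ to the norm of $m$ is unbounded.

We also use the following consequence of interpolation. If $R\ge1$ and $\|m\|_{H^\infty(S_\beta;J)}\lesssim_JR^J$ for all integers $J\ge0$, then $\|m\|_{2,s}\lesssim\|m\|_{\infty,s}\lesssim R^s$.

### 6.1. Proof of Theorem 2(a)

We adapt an argument of Sikora and Wright [SW]. For $u\ge1$, let $\Lambda=u+2\beta$ and $m_u(\zeta)=(\zeta^2+\Lambda^2)^{iu}$. On $S_\beta$ we have $|\arg(\zeta^2+\Lambda^2)|\lesssim1/u$. Differentiating, we find $\|m_u\|_{H^\infty(S_\beta;J)}\lesssim u^J$.

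Off the diagonal, $m_u(D)$ has kernel
$$\mathcal K(x,y)=\frac1{\Gamma(-iu)}\int_0^\infty t^{-1-iu}e^{-(\Lambda^2-b)t}p_t(x,y)\,dt.$$
Fix $y$ and substitute $t=d(x,y)^2\tau$. The small-time heat asymptotics and dominated convergence give
$$\lim_{x\to y}d(x,y)^n|\mathcal K(x,y)|=\pi^{-n/2}\,\frac{|\Gamma(n/2+iu)|}{|\Gamma(-iu)|}\asymp u^{n/2}.$$
Testing on approximations of $\delta_y$ yields $\|m_u(D)\|_w\gtrsim u^{n/2}$, whereas $\|m_u\|_{\infty,s}\lesssim u^s$. ∎

### 6.2. Proof of Theorem 2(b)

**The manifold.** Let $X=(\mathbb R^n,\ dr^2+\psi(r)^2d\theta^2)$ and $A=\psi^{n-1}$. Choose $\psi$ smooth, with $\psi(r)=r$ near $0$, so that
$$A'/A\ge2\beta\quad(r>0),\qquad A'/A=2\beta+\alpha/r\quad(r\ge1).$$
For $r\ge1$, the function $\psi'/\psi$ and all its derivatives are bounded, and $\psi$ increases. Hence $X$ has $C^\infty$ bounded geometry. Since $\Delta r\ge2\beta$, integration by parts gives $\beta\|f\|_2^2\le\|f\|_2\|\nabla f\|_2$, so $b\ge\beta^2$.

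To check (1.1), let $x=(r_0,\theta_0)$ and $(r,\theta)\in B(x,R)$. Put $r_*=(r_0+r-R)/2$ and $z=r-r_*\in[0,R]$. At time $t$ along a minimizing geodesic from $x$ to $(r,\theta)$, the radial coordinate is at least
$$\max(r_0-t,\ r-R+t)=r_*+|t-(r_0-r_*)|.$$
If $r_*\ge1$, the angle between $\theta$ and $\theta_0$ is therefore at most $2\int_{r_*}^\infty\psi^{-1}\lesssim1/\psi(r_*)$. In every case, the part of $B(x,R)$ on the sphere of radius $r$ has area at most
$$C\,A(r)/A(\max(r_*,1))\lesssim(1+z)^\alpha e^{2\beta z}.$$
Integrating with $dr=2\,dz$ proves (1.1). Consequently $b=\beta^2$.

**A resolvent solution.** Given $s<\alpha/2$, choose $\zeta_0=\xi_0+i\beta$ with $\xi_0$ so large that
$$\gamma:=\frac\alpha2\cdot\frac{\xi_0^2}{\xi_0^2+\beta^2}>s.$$
For a radial function $g=A^{-1/2}w$ on $r\ge1$, the equation $D^2g=\zeta_0^2g$ reads
$$w''=\Bigl(-\zeta_0^2+\frac{\alpha\beta}r+\frac{\alpha(\alpha-2)}{4r^2}\Bigr)w.$$
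This is Whittaker's equation. It has a solution with $w\sim e^{i\zeta_0r}r^{\alpha\beta/(2i\zeta_0)}$ as $r\to\infty$, and then
$$|g(r)|\asymp r^\gamma/A(r)\qquad\text{for large }r.$$
Cut $g$ off smoothly so that it vanishes for $r\le1$ and is unchanged for $r\ge2$. Then $g$ is in the domain of $L$, and $f=(D^2-\zeta_0^2)g$ is smooth and supported in $r\le2$. By the spectral theorem,
$$-i\zeta_0\,g=\int_0^\infty e^{i\zeta_0t}\cos(tD)f\,dt.\tag{6.1}$$

**The multipliers.** Fix $B>\alpha/(2\beta)$. For large $R$, let $\eta_R$ equal $1$ on $[R-3,R+B\log R]$, vanish outside the unit neighbourhood of that interval, and be uniformly bounded in each $C^N$. Put
$$m_R(\zeta)=\int\eta_R(t)\,e^{i\zeta_0t}\cos(t\zeta)\,dt.$$
Since $|e^{i\zeta_0t}e^{\pm it\zeta}|\le1$ on $S_\beta$, integration by parts gives $\|m_R\|_{H^\infty(S_\beta;J)}\lesssim_JR^J\log R$.

On the annulus $\mathcal A=\{R<r<R+1\}$, times $t\le R-3$ contribute nothing to (6.1). Hence
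$$\|m_R(D)f+i\zeta_0g\|_{L^2(\mathcal A)}\lesssim e^{-\beta R}R^{-\beta B}=o\bigl(\|g\|_{L^2(\mathcal A)}\bigr),$$
because $\|g\|_{L^2(\mathcal A)}\asymp R^{\gamma-\alpha/2}e^{-\beta R}$. By Chebyshev's inequality, $|m_R(D)f|\gtrsim R^\gamma/A(R)$ on at least half of $\mathcal A$. Thus $\|m_R(D)\|_w\gtrsim R^\gamma$, while the norm of $m_R$ of order $s$ is $O(R^s\log R)$. ∎

### 6.3. A counterexample to (1.2) for large $\rho$

Let $X$ be the surface of §6.2 with $\alpha=13$. By Theorem 2(b), there is an $m\in H^\infty(S_\beta;6)$ such that $m(D_X)$ is not of weak type $(1,1)$.

Let $Y$ be the $\mathbb Z^{26}$ homology cover of a closed Riemannian surface of genus $13$. Its spectrum starts at $0$. For $r,t\ge1$ it satisfies $V_Y(y,r)\lesssim r^{26}$ and $\sup p^Y_t\lesssim t^{-13}$ [KS].

The manifold $M=X\times Y$ has dimension $4$, $C^\infty$ bounded geometry, $b=\beta^2$, and heat decay with $\rho=13$. Since $\sqrt{R^2-d^2}\le R-d^2/(2R)$,
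$$V_M((x,y),R)\lesssim R^{13}e^{2\beta R}\int_Ye^{-\beta d(y,y')^2/R}dy'\lesssim R^{26}e^{2\beta R}.$$
So on $M$ condition (1.2) reads $J>5$, and it admits our multiplier.

Nevertheless, $m(D_M)$ is not of weak type $(1,1)$. Let $U_k\subset Y$ be the union of the translates of a bounded fundamental domain over a lattice cube of side $k$. The $L^2$-normalized indicators of $U_k$ are within $o(1)$ of functions with Dirichlet energy $o(1)$, so their spectral measures for $L_Y$ tend to $\delta_0$. Now $D_M^2=D_X^2+L_Y$, and $m$ is bounded and continuous. Hence, for $f\in L^1\cap L^2(X)$,
$$\|m(D_M)(f\otimes1_{U_k})-(m(D_X)f)\otimes1_{U_k}\|_2^2=o(\mu_Y(U_k)).$$
A weak type bound on $M$ would therefore give $\mu_X\{|m(D_X)f|>2\}\le C\|f\|_1+o(1)$ as $k\to\infty$, a contradiction.

The step of [MMV1] that fails for large $\rho$ is in the proof of its Proposition 2.2. The integral used there to bound $\|(1+t^2D^2)^{-\sigma}\|_{1\to2}$ by $Ct^{-\rho}$ is at least of order $t^{-2\sigma}$ as $t\to\infty$, and the proposition is applied with $2\sigma\le N_0$.
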